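\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Cg}{C_{\rm GHZ}}
\newcommand{\Ck}{C_{\rm key}}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}

\title{Conference Keys and GHZ States over the Pure-Loss Broadcast Channel to Within Half a Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter sends light through a beam-splitter network to $m$ receivers, and an eavesdropper collects whatever is lost. We study the rate at which all $m+1$ parties can generate a common secret key, or GHZ states, with unlimited public discussion. Takeoka, Seshadreesan, and Wilde determined the capacity region for pairwise keys and left the common key open. The cut bound is $\log(1+t)$, where $t$ is the ratio of the weakest receiver's transmissivity to the eavesdropper's. For equal receivers with $t\le1$, the explicit rates known so far tend to zero as $m$ grows. We show that both capacities are within half a bit, and within a factor of two, of the cut bound for every $m$ and all transmissivities. For two receivers the gap is below $0.161$ bits. If the second weakest receiver exceeds the weakest by an explicit margin, which does not depend on $m$, both capacities equal the cut bound. In our scheme the receivers announce linear hashes of their photon numbers. The transmitter then learns and publishes the eavesdropper's photon number, which leaves the legitimate parties with a pure state. The exact capacities in the remaining cases, which include equal receivers, are not determined here.
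\end{abstract}

\section{Introduction}

Quantum key distribution began with the protocol of Bennett and Brassard \cite{BB84}. In optical implementations its rate is limited by loss, and Takeoka, Guha, and Wilde showed that no protocol escapes this limit \cite{TGW}. The secret-key capacity of the \emph{pure-loss channel} was then found by Pirandola \emph{et al.} \cite{PLOB}, with a strong converse in \cite{WTB}. Its energy-constrained version was determined only recently \cite{Pir26,FMLG}. These works concern a single receiver.

With several receivers the corresponding model is the \emph{pure-loss broadcast channel}. Outer bounds for keys and entanglement among its users were derived in \cite{STW,LP}, and for networks of such channels in \cite{BA}. Takeoka, Seshadreesan, and Wilde found the capacity region when each receiver wants its own key with the transmitter \cite{TSW16,TSW17}. In the conclusion of \cite{TSW16} they asked for protocols with tight rates for a key common to all users, for GHZ states, and for keys between receivers. Such \emph{conference keys} have been studied in other models \cite{MGKB}. General multiparty protocols are given in \cite{SW22,SW23}, and the capacity of networks of noiseless GHZ states is found in \cite{Sun}. For the lossy broadcast channel we know of no approximation of the capacity that is valid up to a constant factor.

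Two approaches to a conference key are available. The first generates pairwise keys and spends them as one-time pads. It works under any loss, but every key bit is paid for once per receiver. The second broadcasts a single wiretap codeword. It serves all receivers at once, but gives nothing unless each of them collects more light than the eavesdropper. Thus, if there are many receivers and none is stronger than the eavesdropper, both rates vanish while the cut bound does not. The single-receiver case is reviewed in Section~\ref{sec:single}, and the broadcast model is introduced in Section~\ref{sec:bc}.

We show that this loss of rate can be avoided up to a factor of two. The scheme uses conservation of photons: the eavesdropper's count is the transmitted count minus the sum of the received counts. The receivers measure only hashes of their counts, just enough for the transmitter to compute this sum. Publishing the eavesdropper's count then makes the legitimate state pure, and one announcement does so for all receivers. From this pure state, GHZ states can be distilled at the smallest entropy left to a receiver.

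The best hashes depend on the loss. Against a strong eavesdropper we use independent hashes, as in Slepian--Wolf coding \cite{SlW}. Against a weak one all receivers use the same linear hash, as in K\"orner--Marton coding \cite{KM}. Together these give the capacities to within half a bit and a factor of two. A mixture of the two gives the exact capacities when one receiver is clearly the weakest. We do not close the gap in the other cases.

Several ingredients are borrowed. Reconstructing the receivers' data at the transmitter appears in \cite{TSW17}, and revealing an eavesdropper's observation to all parties appears in the private-key model of \cite{CN}. That a measurement of the environment can purify a state is the basis of \cite{GW}. Our last step is a version of GHZ distillation from pure states \cite{SVW,SW22}. The contribution here is a way to carry out this measurement without access to the environment, together with the resulting rates.

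The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} concludes.

\subsection*{Notation}
Logarithms are to base 2, $[m]=\{1,\dots,m\}$, and $g(x)=(x+1)\log(x+1)-x\log x$. We write $H(\cdot)$ for Shannon entropy and $Y^n$ for a sequence of length $n$. Number states are $\ket x,\ket y,\ket z$, and coherent states are $\ket\alpha,\ket\beta$. The distance between two distributions or states is half the $1$-norm of their difference. The fidelity of $\rho$ with a unit vector $\Phi$ is $\bra\Phi\rho\ket\Phi$.

\section{Pure-Loss Channel with One Receiver}
\label{sec:single}

\subsection{System Model}

The channel maps $\ket\alpha$ to $\ket{\sqrt\eta\,\alpha}\ket{\sqrt{1-\eta}\,\alpha}$, where $0<\eta<1$. The receiver gets the first mode and the eavesdropper the second. Put $t=\eta/(1-\eta)$.

\begin{theorem}[\cite{PLOB,WTB}]
\label{thm:plob}
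With adaptive local operations, unlimited two-way public discussion, and no energy constraint, the secret-key capacity is $-\log(1-\eta)=\log(1+t)$.
\end{theorem}

\subsection{Direct and Reverse Coding}

A wiretap code \cite{Dev} over coherent states of mean photon number $N$ achieves $g(\eta N)-g((1-\eta)N)$, which tends to $\log t$. This is positive only for $t>1$.

Capacity is achieved by reverse coding \cite{PGBL}. The transmitter sends half of a two-mode squeezed vacuum, and the reconciliation message goes from the receiver to the transmitter. The rate is $g(N)-g((1-\eta)N)$, which tends to $\log(1+t)$.

\subsection{A View Through Photon Numbers}

Let $X$, $Y$, and $Z$ be the photon numbers of the transmitter, the receiver, and the eavesdropper in the reverse scheme. Since $X=Y+Z$, its rate is
\begin{equation}
H(X)-H(Z)=H(Y|Z)-H(Y|X).
\end{equation}
The right-hand side can be read as follows. The receiver gives up $H(Y|X)$ bits so that the transmitter can compute $Z$. Once $Z$ is public, the two parties hold a pure state, and the rest of $H(Y|Z)$ is its entanglement. This is the reading that we extend to many receivers.

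\section{Pure-Loss Broadcast Channel}
\label{sec:bc}

Let $0<\eta_1\le\dots\le\eta_m$ with $\eta_E=1-\sum_i\eta_i>0$. The channel is the isometry
\begin{equation}
\ket\alpha\mapsto\ket{\sqrt{\eta_1}\,\alpha}\cdots\ket{\sqrt{\eta_m}\,\alpha}\ket{\sqrt{\eta_E}\,\alpha}.
\label{eq:channel}
\end{equation}
Receiver $i$ gets mode $i$, and the eavesdropper gets the last mode. We write
\begin{equation}
t_i=\frac{\eta_i}{\eta_E},\qquad t=t_1,\qquad t_\cT=\sum_{i\in\cT}t_i\quad(\cT\subseteq[m]).
\end{equation}

\begin{definition}
An $(n,M)$-\emph{protocol} starts from a product state and uses the channel $n$ times. Before, between, and after these uses, the $m+1$ legitimate parties may apply local instruments, with discrete or continuous outcomes, and communicate publicly. Each party outputs a register of dimension $M$. There is no energy constraint.
\end{definition}

\begin{definition}
A rate $R$ is an \emph{achievable GHZ rate} if there are $(n,M_n)$-protocols with $\liminf_n\frac1n\log M_n\ge R$ whose outputs have fidelity tending to one with
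\begin{equation}
\ket{\Phi_{M_n}}=\frac1{\sqrt{M_n}}\sum_{k=1}^{M_n}\ket k^{\otimes(m+1)}.
\end{equation}
It is an \emph{achievable key rate} if instead the measured outputs, up to vanishing distance, are equal, uniform, and independent of the eavesdropper's modes and the transcript. The suprema of these rates are $\Cg$ and $\Ck$.
\end{definition}

An output close to a pure state is close to being in product with every other system. Hence $\Cg\le\Ck$.

Now join receivers $2,\dots,m$ to the transmitter. The joined party can split off their light locally and send the remainder through a pure-loss channel of transmissivity $\eta_1/(\eta_1+\eta_E)$. Theorem~\ref{thm:plob} therefore gives the \emph{cut bound} of \cite{TSW17},
\begin{equation}
\Cg\le\Ck\le\log(1+t).
\label{eq:cut}
\end{equation}

The two approaches of Section~\ref{sec:single} give lower bounds. By \cite{TSW17}, reverse coding yields pairwise entanglement or key at rates $(E_i)$ whenever $\sum_{i\in\cT}E_i\le\log(1+t_\cT)$ for all $\cT$. Teleportation or one-time pads then give the common rate
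\begin{equation}
R_{\rm pair}=\min_{\emptyset\ne\cT\subseteq[m]}\frac{\log(1+t_\cT)}{|\cT|}.
\end{equation}
A wiretap code for receiver 1 can be decoded by every receiver and gives the key rate $R_{\rm dir}=\max\{0,\log t\}$.

\begin{remark}
The larger of $R_{\rm pair}$ and $R_{\rm dir}$ is within one bit of \eqref{eq:cut}, but not within any constant factor. If $t_1=\dots=t_m=1$, it equals $\frac1m\log(m+1)$, while the cut bound is one bit.
\end{remark}

\section{Main Results}
\label{sec:results}

We first state two achievable rates and then compare them with the cut bound.

\subsection{Strong Eavesdropper}

If the receivers use independent hashes, the transmitter recovers every receiver's photon number. This works for all transmissivities.

\begin{theorem}
\label{thm:sw}
The GHZ capacity is at least
\begin{equation}
R_{\rm SW}=\min_{\emptyset\ne\cT\subseteq[m]}\frac{\log(1+t_\cT)+\sum_{i\in\cT}\log(1+t_i)}{2|\cT|}.
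\label{eq:sw}
\end{equation}
\end{theorem}
\begin{IEEEproof}
We apply the coding scheme of Section~\ref{sec:scheme} with one hash per receiver. The rates are chosen in Section~\ref{sec:pfsw}.
\end{IEEEproof}

\begin{remark}
By \eqref{eq:sw}, $R_{\rm SW}\ge\frac12R_{\rm pair}+\frac12\log(1+t)$. The second term does not depend on $m$. A fixed positive rate can therefore be delivered to any number of receivers with a given ratio $t$, even if each collects less light than the eavesdropper.
\end{remark}

\subsection{Weak Eavesdropper}

The transmitter needs only the sum of the received counts. When little light is lost, this sum is less uncertain to it than any single count. A common linear hash exploits this.

\begin{theorem}
\label{thm:km}
The GHZ capacity is at least
\begin{equation}
R_{\rm KM}=\frac12\log(1+t)+\frac12\log\Big(t+\frac1m\Big).
\end{equation}
\end{theorem}
\begin{IEEEproof}
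Every receiver splits off a mode as strong as that of receiver 1, and these modes share one hash. See Section~\ref{sec:pfkm}.
\end{IEEEproof}

\subsection{Arbitrary Transmissivities}

Combining the two rates gives the main result.

\begin{theorem}
\label{thm:main}
For every $m\ge1$ and all transmissivities, both $C=\Cg$ and $C=\Ck$ satisfy $C\le\log(1+t)$ and
\begin{equation}
C\ge\frac12\log(1+t)+\frac12\log\max\Big\{(1+mt)^{1/m},\;t+\frac1m\Big\}.
\label{eq:main}
\end{equation}
In particular, $C\ge\frac12\log(1+t)$ and
\begin{equation}
\log(1+t)-C\le\frac12\log\Big(1+\min\Big\{t,\frac1t\Big\}\Big)\le\frac12.
\label{eq:gap}
\end{equation}
For $m=2$ the gap is at most $\frac12\log\frac54<0.161$.
\end{theorem}
\begin{IEEEproof}
This follows from \eqref{eq:cut} and Theorems~\ref{thm:sw} and~\ref{thm:km}, as shown in Section~\ref{sec:pfmain}.
\end{IEEEproof}

\begin{remark}
The same bounds hold for any group of at least two parties that contains receiver 1, with the others acting as helpers. The cut bound still applies. A helper can leave a GHZ state by measuring in the Fourier basis and announcing the result. For $m=2$ this covers the entanglement and the key between the two receivers, which were also left open in \cite{TSW16}.
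\end{remark}

\subsection{A Single Weakest Receiver}

If the other receivers are stronger, they can carry more of the hashing cost. Receiver 1 then loses nothing.

\begin{theorem}
\label{thm:exact}
Let $m\ge2$ and suppose that
\begin{equation}
(1+t_1)^2\le(1+t_2)\max\Big\{1,\frac{t_2}{1+t_1}\Big\}.
\label{eq:margin}
\end{equation}
Then $\Cg=\Ck=\log(1+\eta_1/\eta_E)$.
\end{theorem}
\begin{IEEEproof}
The converse is \eqref{eq:cut}. For achievability, receivers $2,\dots,m$ use either independent hashes or a common one. See Section~\ref{sec:pfexact}.
\end{IEEEproof}

\begin{remark}
For small $t_1$, condition \eqref{eq:margin} asks for a margin of about 3\,dB between the two weakest receivers. As an example, take $t_1=1$ and $t_2=\dots=t_m=3$. Both capacities are exactly one bit for every $m$, whereas $R_{\rm pair}\le\frac1m\log(3m-1)$ and $R_{\rm dir}=0$.
\end{remark}

\subsection{Numerical Evaluation}

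Table~\ref{tab} compares the rates for equal receivers. The improvement is largest for many receivers and $t$ near one.

\begin{table}[h]
\centering
\caption{Rates in bits per channel use for $t_1=\dots=t_m=t$}
\label{tab}
\begin{tabular}{cc|ccc}
$m$ & $t$ & $\max\{R_{\rm pair},R_{\rm dir}\}$ & Bound \eqref{eq:main} & Cut bound\\ \hline
2 & 1 & 0.792 & 0.896 & 1.000\\
2 & 4 & 2.000 & 2.246 & 2.322\\
16 & 1/4 & 0.145 & 0.234 & 0.322\\
16 & 1 & 0.255 & 0.628 & 1.000\\
128 & 1 & 0.055 & 0.527 & 1.000\\
128 & 4 & 2.000 & 2.162 & 2.322
\end{tabular}
\end{table}

\section{Proofs}
\label{sec:proofs}

\subsection{The Coding Scheme}
\label{sec:scheme}

A receiver may divide its mode on a beam splitter with vacuum in the other port. The result is again a channel of the form \eqref{eq:channel}. Index its legitimate output modes by $j\in\cJ\supseteq[m]$, and let their transmissivities be $\tau_j\eta_E>0$. Receiver $i$ holds mode $i$, its \emph{primary} mode, and possibly one \emph{spare} mode. Without division, $\cJ=[m]$ and $\tau_i=t_i$.

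Let $\cG$ be a partition of $\cJ$ into groups. Modes in the same group will use the same hash. Write $G(j)$ for the group of $j$, and put $\tau_G=\sum_{j\in G}\tau_j$ and $\tau_\cS=\sum_{G\in\cS}\tau_G$ for $\cS\subseteq\cG$. All our achievable rates come from the following lemma.

\begin{lemma}
\label{lem:scheme}
Suppose that the numbers $(w_G)_{G\in\cG}$ satisfy
\begin{subequations}
\begin{align}
\prod_{G\in\cS}w_G&<1+\tau_\cS &&\text{for all }\emptyset\ne\cS\subseteq\cG,\label{eq:a}\\
w_{G(j)}&>\tau_{G(j)}/\tau_j &&\text{for all }j\in\cJ.\label{eq:b}
\end{align}
\end{subequations}
Then
\begin{equation}
\Cg\ge\min_{i\in[m]}\frac12\log\frac{\tau_i(1+\tau_i)\,w_{G(i)}}{\tau_{G(i)}}.
\label{eq:rate}
\end{equation}
\end{lemma}

The proof takes the rest of this subsection.

\subsubsection{The shared state}
In each channel use the transmitter sends half of a two-mode squeezed vacuum with mean photon number $N$ and keeps the other half $A$. With $x(y,z)=z+\sum_jy_j$, the output is
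\begin{equation}
\ket\Psi=\sum_{y,z}\sqrt{P(y,z)}\;\ket{x(y,z)}_A\ket y_\cJ\ket z_E.
\end{equation}
Under $P$, the total $X$ is geometric with mean $N$. Given $X$, the counts $(Y_j)_{j\in\cJ}$ and $Z$ are multinomial with probabilities $\tau_j\eta_E$ and $\eta_E$.

A geometric law is an exponential mixture of Poisson laws, so $P$ has a second description. Let $\Lambda$ be exponential with mean $\eta_EN$. Given $\Lambda$, the variables $Z$ and $Y_j$ are independent and Poisson, with means $\Lambda$ and $\tau_j\Lambda$. The variable $\Lambda$ is used only in the analysis.

Put $S_G=\sum_{j\in G}Y_j$, $S_\cS=(S_G)_{G\in\cS}$, and $H_\cS=H(S_\cS|X,S_{\cG\setminus\cS})$.

\begin{lemma}
\label{lem:entropy}
There are numbers $\kappa_N$ such that, as $N\to\infty$,
\begin{subequations}
\begin{align}
H(Y_j|\Lambda)&=\kappa_N+\tfrac12\log\tau_j+o(1),\label{eq:e1}\\
H(Y_j|Z)&=\kappa_N+\tfrac12\log\big(\tau_j(1+\tau_j)\big)+o(1),\label{eq:e2}\\
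H_\cS&=|\cS|\kappa_N+\tfrac12\log\frac{\prod_{G\in\cS}\tau_G}{1+\tau_\cS}+o(1).\label{eq:e3}
\end{align}
\end{subequations}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:entropy}.
\end{IEEEproof}

Choose the hash rates $R_G=\kappa_N+\frac12\log(\tau_G/w_G)$. For all large $N$, conditions \eqref{eq:a} and \eqref{eq:b} give a $\delta>0$ such that
\begin{subequations}
\begin{align}
\sum_{G\in\cS}R_G&\ge H_\cS+2\delta &&\text{for all }\cS\ne\emptyset,\label{eq:ra}\\
R_{G(j)}&\le H(Y_j|\Lambda)-2\delta &&\text{for all }j.\label{eq:rb}
\end{align}
\end{subequations}
By \eqref{eq:e2}, the number
\begin{equation}
R=\min_{i\in[m]}\big[H(Y_i|Z)-R_{G(i)}\big]
\end{equation}
tends to the right-hand side of \eqref{eq:rate} as $N\to\infty$. It thus suffices to fix a large $N$ and to achieve $R-4\delta$ for every sufficiently small $\delta$.

\subsubsection{Choice of the hashes}
This step and the next concern only $n$ independent copies of the classical variables above.

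Take a prime $q$ with $n<q\le2n$. The probability that an entry of $X^n$ is at least $q$ is at most $n(N/(N+1))^n$, which tends to zero. Let $r_G=\lfloor nR_G/\log q\rfloor$, so that $q^{r_G}=2^{nR_G-O(\log n)}$. Draw independent uniform matrices $\mathsf H_G\in\mathbb F_q^{r_G\times n}$ and define
\begin{equation}
F_j=\mathsf H_{G(j)}Y_j^n \bmod q,\qquad F=(F_j)_{j\in\cJ}.
\end{equation}
Two distinct vectors with entries in $\{0,\dots,q-1\}$ have the same image under $\mathsf H_G$ with probability $q^{-r_G}$.

\emph{Recovering $Z^n$.} By linearity, $\sum_{j\in G}F_j=\mathsf H_GS_G^n\bmod q$. Call $(x^n,s_\cG^n)$ typical if it has positive probability, all entries of $x^n$ are below $q$, and
\[
P(s_\cS^n|x^n,s_{\cG\setminus\cS}^n)\ge2^{-n(H_\cS+\delta)}\quad\text{for all }\cS\ne\emptyset.
\]
By the law of large numbers, the true tuple is typical with probability tending to one. Given $(X^n,F)$, the decoder looks for the unique typical $(X^n,\hat s_\cG^n)$ with the correct group hashes and outputs $\hat Z^n=X^n-\sum_G\hat s_G^n$. If there is no unique such tuple, it outputs zero.

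At most $2^{n(H_\cS+\delta)}$ typical candidates differ from the true tuple in exactly the groups of $\cS$. Each has the correct hashes with probability $\prod_{G\in\cS}q^{-r_G}$. By \eqref{eq:ra} and the union bound, $\Pr\{\hat Z^n\ne Z^n\}\to0$ on average over the matrices.

\emph{The hashes reveal almost nothing about $\Lambda^n$.} Let $Q_j=q^{r_{G(j)}}$. Let $\Delta_j$ be the distance between the law of $F_j$ given $\Lambda^n$ and the uniform law, averaged over $\Lambda^n$. We use the leftover hash argument \cite{ILL}.

Fix $\lambda^n$ and put $k_j=n(H(Y_j|\Lambda)-\delta)$. Restrict $P(\cdot|\lambda^n)$ to those $y_j^n$ that have entries below $q$ and probability at most $2^{-k_j}$. The discarded mass tends to zero on average over $\Lambda^n$. If the restriction $p$ has mass $\mu$ and image $p'$ under the hash, then
\[
\mathbb E\sum_{f_j}\big(p'(f_j)-\mu/Q_j\big)^2\le\sum_{y_j^n}p(y_j^n)^2\le2^{-k_j}.
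\]
The Cauchy--Schwarz inequality gives $\mathbb E\Delta_j\le o(1)+\frac12\sqrt{Q_j2^{-k_j}}$, which tends to zero by \eqref{eq:rb}.

These are finitely many bounds on expectations, so it does not matter that modes in one group share a matrix. We fix matrices for which
\begin{equation}
\epsilon_n=\Pr\{\hat Z^n\ne Z^n\}+\sum_j\Delta_j\to0.
\end{equation}

\subsubsection{The entropy left to a receiver}
Fix $i\in[m]$, and write $F_{-i}=(F_j)_{j\ne i}$ and $Q=\prod_jQ_j$. Since $F_i$ is a function of $Y_i^n$,
\begin{equation}
P(Y_i^n|F,Z^n)=\frac{P(Y_i^n|Z^n)\,P(F_{-i}|Y_i^n,Z^n)}{P(F|Z^n)}.
\label{eq:bayes}
\end{equation}
We bound the three factors.

First, $P(Y_i^n|Z^n)\le2^{-n(H(Y_i|Z)-\delta)}$ with probability tending to one.

Second, $F$ takes at most $Q$ values. Hence $P(F|Z^n)\ge2^{-n\delta}/Q$ with probability at least $1-2^{-n\delta}$.

Third, given $\Lambda^n$, the $F_j$ with $j\ne i$ are independent of each other and of $(Y_i^n,Z^n)$. The law of $(F_{-i},Y_i^n,Z^n)$ is therefore within distance $\epsilon_n$ of the law in which $F_{-i}$ is uniform and independent of $(Y_i^n,Z^n)$. On the event $P(F_{-i}|Y_i^n,Z^n)>2Q_i/Q$, the first law exceeds twice the second. This event thus has probability at most $2\epsilon_n$.

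Insert the three bounds into \eqref{eq:bayes} and use $Q_i\le2^{nR_{G(i)}}$. With $\gamma=n(R-3\delta)$ we obtain
\begin{equation}
\Pr\big\{P(Y_i^n|F,Z^n)>2^{-\gamma}\big\}\to0,\qquad i\in[m].
\label{eq:minent}
\end{equation}

\subsubsection{Purification}
We return to $\Psi^{\otimes n}$. For each $j$, the holder of mode $j$ measures $F_j$ and announces it. The measurement has the projectors
\[
\Pi_{j,f_j}=\sum_{y_j^n:\,\mathsf H_{G(j)}y_j^n=f_j}\ket{y_j^n}\bra{y_j^n},
\]
so the counts themselves are not measured. In the same way, the transmitter measures the function $\hat z^n(x^n,f)$ on $A^n$ and announces it.

Dropping the superscript $n$ on $x$, $y$, and $z$, the resulting state of the legitimate parties and the transcript has the purification
\[
\sum_{y,z}\sqrt{P(y,z)}\,\ket{x,y,z}\ket{f,\hat z}\ket{f,\hat z}.
\]
Replacing $\hat z$ by $z$ gives a unit vector whose overlap with this one is $\Pr\{\hat Z^n=Z^n\}$. Trace out the eavesdropper's modes and one copy of the transcript. The actual state is then within distance $\sqrt{2\epsilon_n}$ of the following ideal state: the transcript is $(f,z)$ with probability $P(f,z)$, and the legitimate parties hold
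\begin{equation}
\ket{\psi_{f,z}}=\sum_y\sqrt{P(y|f,z)}\;\ket{x(y,z)}\ket y.
\end{equation}
This pure state has two properties.

(i) Its marginal on the $n$ copies of mode $i$ is diagonal, with eigenvalues $P(y_i|f,z)$. Indeed, $y_i$ is determined by $x$, $z$, and the other $y_j$.

(ii) For every $\beta\in\mathbb C^n$, the vector $\bra\beta_{A^n}\ket{\psi_{f,z}}$ is a product over $j\in\cJ$. To see this, note that $\psi_{f,z}$ is proportional to $(\bigotimes_j\Pi_{j,f_j})\bra z_{E^n}\ket\Psi^{\otimes n}$. Projecting half of a two-mode squeezed vacuum on a coherent state leaves a coherent state, which \eqref{eq:channel} maps to a product. The operators $\bra z$ and $\Pi_{j,f_j}$ each act on one factor.

\subsubsection{Distillation}
Property (ii) allows a single codebook to serve all receivers.

\begin{lemma}
\label{lem:ghz}
Let $\psi$ be a pure state of $n$ modes held by the transmitter and of systems $B_iB_i'$ held by receiver $i\in[m]$. Suppose that
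\[
\bra\beta\psi\rangle=\sqrt{\pi^np(\beta)}\;\bigotimes_i\ket{b_{i,\beta}}\ket{b'_{i,\beta}},\qquad\beta\in\mathbb C^n,
\]
with unit vectors that depend measurably on $\beta$. Let $\theta_i$ be the sum of those eigenvalues of the marginal on $B_i$ that exceed $2^{-\gamma}$. Then one public message from the transmitter suffices to produce $\Phi_M$ with fidelity at least $1-2\sum_i\theta_i-mM2^{-\gamma}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:ghz}.
\end{IEEEproof}

Apply Lemma~\ref{lem:ghz} to $\psi_{f,z}$ with $M=\lfloor2^{\gamma-n\delta}\rfloor$. Here $B_i$ consists of the primary modes of receiver $i$, and $B_i'$ of its spare modes, if any. The vectors in the lemma are normalized projections of coherent states, up to a phase, and so are measurable.

By (i), the average of $\theta_i$ over $(f,z)$ is the probability in \eqref{eq:minent}. The fidelity therefore tends to one on the ideal state. Run the same operations on the actual state, acting arbitrarily on transcripts with $P(f,z)=0$. This lowers the fidelity by at most $\sqrt{2\epsilon_n}$. The rate tends to $R-4\delta$, which proves Lemma~\ref{lem:scheme}. \qed

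\subsection{Proof of Theorem \ref{thm:sw}}
\label{sec:pfsw}

Use no division, and let every group be a single mode. Fix $R<R_{\rm SW}$ and put
\[
v_i=\max\{1,\,2^{2R}/(1+t_i)\},\qquad w_{\{i\}}=(1+\delta)v_i.
\]
Then \eqref{eq:b} holds for every $\delta>0$.

For $\cT\ne\emptyset$, let $\cT'=\{i\in\cT:v_i>1\}$. If $\cT'$ is empty, then $\prod_{i\in\cT}v_i=1<1+t_\cT$. Otherwise \eqref{eq:sw} gives
\[
\prod_{i\in\cT}v_i=\frac{2^{2R|\cT'|}}{\prod_{i\in\cT'}(1+t_i)}<1+t_{\cT'}\le1+t_\cT.
\]
Hence \eqref{eq:a} holds for small $\delta$. The rate \eqref{eq:rate} is $\min_i\frac12\log((1+t_i)w_{\{i\}})\ge R$. \qed

\subsection{Proof of Theorem \ref{thm:km}}
\label{sec:pfkm}

If $t+1/m\le1$, then $R_{\rm KM}\le\frac12\log(1+t)\le R_{\rm SW}$, and Theorem~\ref{thm:sw} applies. So assume $1+mt>m$.

Every receiver with $t_i>t$ divides its mode into a primary mode of ratio $t$ and a spare mode of ratio $t_i-t$. The $m$ primary modes form one group, to which we assign any $w\in(m,1+mt)$. Each spare mode forms its own group and is assigned $1+\delta$.

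Condition \eqref{eq:b} holds because $w>m$. Condition \eqref{eq:a} holds as soon as $w(1+\delta)^m<1+mt$ and $(1+\delta)^m<1+\tau_j$ for every spare mode $j$. The rate \eqref{eq:rate} is $\frac12\log((1+t)w/m)$, which tends to $R_{\rm KM}$ as $w\to1+mt$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:pfmain}

We have $t_\cT\ge|\cT|t$, and $\frac1k\log(1+kt)$ decreases in $k$. Thus
\[
R_{\rm SW}\ge\frac12\log(1+t)+\frac1{2m}\log(1+mt).
\]
Together with Theorem~\ref{thm:km}, this gives \eqref{eq:main}. The maximum in \eqref{eq:main} is at least $\max\{1,t\}$, which gives the factor of two and \eqref{eq:gap}.

For $m=2$, the gap is at most half the logarithm of
\[
\min\Big\{\frac{1+t}{\sqrt{1+2t}},\;\frac{1+t}{t+1/2}\Big\}.
\]
The first term increases in $t$, the second decreases, and both equal $5/4$ at $t=3/2$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}
\label{sec:pfexact}

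Suppose first that $(1+t_1)^2\le1+t_2$. Then $\log(1+t_i)\ge2\log(1+t_1)$ for all $i\ge2$. Also $\log(1+t_\cT)\ge\log(1+t_1)$ for every nonempty $\cT$. The numerator in \eqref{eq:sw} is therefore at least $2|\cT|\log(1+t_1)$, whether or not $1\in\cT$, and Theorem~\ref{thm:sw} gives the claim.

Otherwise \eqref{eq:margin} implies $t_2>1+t_1$ and $t_2(1+t_2)\ge(1+t_1)^3$. Use no division, and take the groups $\{1\}$ and $G=\{2,\dots,m\}$. With $s=1+t_1+t_G$, put
\[
w_{\{1\}}=(1-\delta)(1+t_1),\qquad w_G=\frac{(1-\delta)s}{1+t_1}.
\]
Condition \eqref{eq:a} holds because $s\le(1+t_1)(1+t_G)$. Condition \eqref{eq:b} holds for small $\delta$ because $s/(1+t_1)>t_G/t_2$.

Let $\delta\to0$. The term of receiver 1 in \eqref{eq:rate} tends to $\log(1+t_1)$. The term of receiver $i\ge2$ tends to
\[
\frac12\log\frac{t_i(1+t_i)s}{(1+t_1)t_G}\ge\frac12\log\frac{t_2(1+t_2)}{1+t_1}\ge\log(1+t_1).
\]
This completes the proof. \qed

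\section{Conclusion}
\label{sec:conclusion}

Over the pure-loss broadcast channel, the conference key and GHZ capacities are determined by the weakest receiver up to half a bit and up to a factor of two, however many receivers there are. They equal that receiver's cut bound when the others are sufficiently stronger. The loss proportional to the number of receivers, which comes with pairwise keys, is thus not a property of the channel. It is avoided by spending part of each receiver's entropy on learning the eavesdropper's photon number.

The exact capacities remain open when neither \eqref{eq:margin} nor \eqref{eq:sw} closes the gap. For many equal receivers with $t\le1$, we do not know whether the factor of two comes from our scheme or from the cut bound. Thermal noise and energy constraints are further directions.

\appendices

\section{Proof of Lemma \ref{lem:entropy}}
\label{app:entropy}

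Let $h(\mu)$ be the entropy of the Poisson law with mean $\mu$. We use the known fact that
\[
d(\mu)=h(\mu)-\tfrac12\log(2\pi e\mu)\to0\quad\text{as }\mu\to\infty,
\]
see for example \cite{ALY}. The function $d$ is continuous, and $0\le h(\mu)\le g(1)$ for $\mu\le1$. Hence $|d(\mu)|\le c+\frac12\max\{0,\log(1/\mu)\}$ for some constant $c$.

Write $\Lambda=\eta_EN\xi$ with $\xi$ a standard exponential variable. For fixed $a>0$ and large $N$, we have $|d(a\Lambda)|\le c+\frac12|\log\xi|$, which is integrable. With $\kappa_N=\frac12\mathbb E\log(2\pi e\Lambda)$, dominated convergence gives
\begin{equation}
u(a):=\mathbb E\,h(a\Lambda)=\kappa_N+\tfrac12\log a+o(1).
\label{eq:u}
\end{equation}
This proves \eqref{eq:e1}.

Now let $T_1,\dots,T_r$ be independent Poisson variables given $\Lambda$, with means $a_l\Lambda$. Let $T$ be their sum and $a=\sum_la_l$. Given $T$ and $\Lambda$, they are multinomial with a law that does not depend on $\Lambda$. Therefore
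\begin{equation}
H(T_1,\dots,T_r|T)=\sum_lu(a_l)-u(a).
\label{eq:multi}
\end{equation}
Moreover, $T$ is geometric, so $H(T)=g(a\eta_EN)=\log(ea\eta_EN)+o(1)$. It follows that
\begin{align*}
H(Y_j|Z)&=H(Y_j+Z)-H(Z)+H(Y_j,Z|Y_j+Z)\\
&=\log(1+\tau_j)+u(\tau_j)+u(1)-u(1+\tau_j)+o(1),
\end{align*}
and \eqref{eq:u} gives \eqref{eq:e2}.

Finally, given $S_{\cG\setminus\cS}$, knowing $X$ is the same as knowing $T=Z+\sum_{G\in\cS}S_G$. Given $T$, the tuple $(S_\cS,Z)$ is independent of $(\Lambda,S_{\cG\setminus\cS})$. By \eqref{eq:multi},
\[
H_\cS=\sum_{G\in\cS}u(\tau_G)+u(1)-u(1+\tau_\cS),
\]
and \eqref{eq:u} gives \eqref{eq:e3}. \qed

\section{Proof of Lemma \ref{lem:ghz}}
\label{app:ghz}

Coherent states satisfy $\int\pi^{-n}\ket\beta\bra\beta\,d^{2n}\beta=I$. Hence $p$ is a probability density, and the marginal on $B_i$ is
\[
\rho_i=\int p(\beta)\ket{b_{i,\beta}}\bra{b_{i,\beta}}\,d^{2n}\beta.
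\]

\emph{The transmitter's measurement.} As in position-based coding \cite{AJW}, the transmitter places its system at one of $M$ positions of a random codebook. For $\boldsymbol\beta=(\beta_1,\dots,\beta_M)$, define
\[
K_{\boldsymbol\beta}=\frac1{\sqrt{\pi^nM}}\sum_{k=1}^M\Big(\prod_{l\ne k}p(\beta_l)\Big)^{1/2}\ket k\bra{\beta_k}.
\]
Since the $\ket k$ are orthonormal, $\int K_{\boldsymbol\beta}^\dagger K_{\boldsymbol\beta}\,d\boldsymbol\beta=I$. The transmitter applies this instrument and announces $\boldsymbol\beta$. The outcome has density $\prod_lp(\beta_l)$, and the state becomes
\begin{equation}
\frac1{\sqrt M}\sum_k\ket k\bigotimes_i\ket{b_{i,\beta_k}}\ket{b'_{i,\beta_k}}.
\label{eq:post}
\end{equation}

\emph{The receivers' operations.} We use the square-root decoder of \cite{HJSWW}. Let $\Pi_i$ project on the eigenspaces of $\rho_i$ with eigenvalue at most $2^{-\gamma}$. For fixed $i$, put
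\[
\ket{u_k}=\Pi_i\ket{b_{i,\beta_k}},\qquad D=\sum_k\ket k\bra{u_k},\qquad\Gamma=DD^\dagger.
\]
Then $V=\Gamma^{-1/2}D$, with the inverse taken on the support, is a partial isometry. Since $D\ket{b_{i,\beta_k}}=\Gamma\ket k$, we have $V\ket{b_{i,\beta_k}}=\Gamma^{1/2}\ket k$. The operator
\[
W_i=\Big(\sum_k\ket k\bra k\otimes\bra{b'_{i,\beta_k}}\Big)(V\otimes I)
\]
is a product of contractions. Receiver $i$ applies a channel that has $W_i$ among its Kraus operators. We have
\[
a_{i,k}:=\bra kW_i\ket{b_{i,\beta_k}}\ket{b'_{i,\beta_k}}=\bra k\Gamma^{1/2}\ket k\in[0,1].
\]

The inequality $\sqrt x\ge\frac32x-\frac12x^2$ for $x\ge0$, together with $\Gamma_{kk}\le1$, gives
\[
a_{i,k}\ge\|u_k\|^2-\frac12\sum_{l\ne k}|\langle u_k|u_l\rangle|^2.
\]
The $\beta_k$ are independent with density $p$. Hence $\mathbb E\|u_k\|^2=1-\theta_i$, and for $l\ne k$,
\[
\mathbb E|\langle u_k|u_l\rangle|^2=\operatorname{tr}\big[(\Pi_i\rho_i\Pi_i)^2\big]\le2^{-\gamma}.
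\]
Thus $\mathbb E(1-a_{i,k})\le\theta_i+\frac12M2^{-\gamma}$.

\emph{The fidelity.} Apply $\bigotimes_iW_i$ to \eqref{eq:post}. The transmitter's register removes all cross terms, so the overlap with $\Phi_M$ is $\frac1M\sum_k\prod_ia_{i,k}$. The other Kraus operators contribute nonnegative terms to the fidelity, which is therefore at least
\[
\Big(\frac1M\sum_k\prod_ia_{i,k}\Big)^2\ge1-\frac2M\sum_k\sum_i(1-a_{i,k}).
\]
Averaging over $\boldsymbol\beta$ gives $1-2\sum_i\theta_i-mM2^{-\gamma}$. \qed

\end{document}
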